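\documentclass[11pt,letterpaper,reqno]{amsart}
\usepackage{amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\fK}{\mathfrak{K}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\lin}{\mathrm{lin}}
\newcommand{\nl}{\mathrm{nl}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[The global inverse problem of TDDFT for the Fermi gas]{On the global inverse problem of time-dependent density functional theory for the Fermi gas in dimensions $d\geq3$}
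\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider an infinite Fermi gas in $\R^d$, $d\geq3$, near equilibrium at positive or zero temperature. We prove that every sufficiently small density fluctuation which is compatible with the initial state is produced, for all positive times, by exactly one potential. The potential depends analytically on the density, and the gas scatters. Previous results on this inverse problem in the continuum concern finitely many particles and short times. The main obstacle is the loss of one derivative in the force balance equation. We recover it by applying twice, in a retarded form, the half-derivative gain in the Strichartz estimates for density functions of Chen, Hong and Pavlovi\'c.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the basic inverse problem of time-dependent density functional theory (TDDFT), which is to find the potential that forces a quantum system to have a prescribed density. We solve it globally in time for an infinite Fermi gas in $\R^d$, $d\geq3$, close to equilibrium. Our main tool comes from a different question. It is the Strichartz estimate for density functions which Chen, Hong and Pavlovi\'c \cite{CHP} proved in their study of scattering for the Hartree equation.

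To describe the problem, consider first $N$ orbitals moving in a common real potential,
\begin{equation}\label{orbitals}
i\partial_tu_j=(-\Delta+V(t,x))u_j,\qquad \rho=\sum_{j=1}^N|u_j|^2 .
\end{equation}
The Kohn--Sham formulation of TDDFT rests on the assertion that $V$ can be chosen, in an essentially unique way, so that $\rho$ is a given function of $(t,x)$. With the current $\bj=2\sum_j\im(\overline{u_j}\nabla u_j)$ and the tensor $\Pi_{lm}=\sum_j\re(\overline{\partial_lu_j}\partial_mu_j)$, the local conservation laws for mass and momentum give
\begin{equation}\label{force}
\partial_t\rho=-\dv\bj,\qquad
(\partial_t^2+\Delta^2)\rho=4\partial_l\partial_m\Pi_{lm}+2\dv(\rho\nabla V),
\end{equation}
where repeated indices are summed. When $\rho$ is known, the second identity is an elliptic equation for $V$. It makes $V$ only as regular as $\nabla u_j$, so one derivative is lost when $V$ is put back into \eqref{orbitals}.

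The arguments of Runge and Gross \cite{RG} for uniqueness and of van Leeuwen \cite{vL} for existence use Taylor series in time; their scope is examined in \cite{FLLO}. Ruggenthaler and van Leeuwen \cite{RvL} proposed to treat \eqref{force} as a fixed point equation for $V$. The first rigorous existence theorem in the continuum is due to Lauritsen, Lewin and Oldenburg \cite{LLO1,LLO2}. They treat $N$ particles on a torus, with Coulomb interaction, and construct the potential for a short time when the density is positive and analytic in space. They have since developed a Sobolev theory on the torus \cite{LLO3}. Continuation in time is a real issue: already on a two-site lattice, uniqueness can be lost at singular times \cite{CD}. We know of no result that gives existence and uniqueness for all times in three dimensions, or that applies to an infinite system such as the homogeneous electron gas, the reference system of the theory \cite{GV}.

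For an infinite system, the orbitals are replaced by a density matrix. Let $U_V(t)$ be the unitary propagator of $-\Delta+V(t)$ starting at time $0$, and set
\begin{equation}\label{gamma}
\gamma_V(t)=U_V(t)(\gamma_f+Q_0)U_V(t)^*,\qquad Q(t)=\gamma_V(t)-\gamma_f .
\end{equation}
Here $\gamma_f=f(-\Delta)$ is a homogeneous equilibrium, with constant density $\rho_f=(2\pi)^{-d}\int f(|p|^2)\,dp$. We allow two kinds of equilibria:
\begin{enumerate}
\item[(F1)] $f:[0,\infty)\to(0,\infty)$ is smooth, and $f$ and all its derivatives decrease rapidly;
\item[(F2)] $f=\mathbf 1_{[0,\mu]}$ with $\mu>0$.
\end{enumerate}
The Fermi--Dirac distribution at any positive temperature satisfies (F1), while (F2) is the Fermi sea at zero temperature. The density and the current of the perturbation are $\rho_Q(x)=Q(x,x)$ and $\bj_Q(x)=-i(\nabla_x-\nabla_y)Q(x,y)|_{y=x}$. Given $n(t,x)$, we ask for a potential $V$ such that $\rho_{Q(t)}=n(t)$ for all $t\geq0$.

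The direct problem in this setting, where $V=w*\rho_Q$ for a given interaction $w$, was formulated by Lewin and Sabin \cite{LS1}. Scattering was proved in \cite{LS2} for $d=2$ and in \cite{CHP} for $d\geq3$; see \cite{CdS1,CdS2,Had,BHS} for later developments. In these works $\hat w$ is bounded, so no derivative is lost. The key estimate of \cite{CHP} says more than is needed in that case, namely that
\begin{equation}\label{CHP}
\big\||\nabla|^{1/2}\rho_{e^{it\Delta}\gamma e^{-it\Delta}}\big\|_{L^2_{t,x}}\lesssim\|\gamma\la\nabla\ra^{\alpha}\|_{\fS^2},\qquad \alpha>\tfrac{d-1}2,
\end{equation}
where $\fS^q$ is the Schatten class. Thus a density is half a derivative smoother than the state. By duality, the state is half a derivative smoother than the potential which creates it. The two gains together equal the loss in \eqref{force}, and this is the observation on which the paper is built.

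We need some notation to state the result. Fix $s>d-\frac12$, and let
$$X=L^2\big([0,\infty);H^s(\R^d;\R)\big),\qquad \|Q_0\|_{*}=\big\|\la\nabla\ra^{s+\frac12}Q_0\la\nabla\ra^{s+\frac12}\big\|_{\fS^1}.$$
The decay of the potentials in $X$ removes the freedom of adding a function of time. Densities are measured by means of the operator
\begin{equation}\label{D}
\cD n=|\nabla|^{-2}\big((\partial_t+|\nabla|)^2+\Delta^2\big)n .
\end{equation}
More precisely, $\cD n=F$ means that $F\in L^2_{\rm loc}([0,\infty);L^2)$ and that $((\partial_t+|\nabla|)^2+\Delta^2)n=-\Delta F$ for $t>0$, as $H^{-4}$-valued distributions. We call a real function $n\in C^1([0,\infty);L^2)$ \emph{admissible} for $Q_0$ if $\cD n\in X$ and if it satisfies the necessary compatibility conditions
\begin{equation}\label{compat}
n(0)=\rho_{Q_0},\qquad \partial_tn(0)=-\dv\bj_{Q_0}.
\end{equation}
After a Fourier transform in $x$, the relation $\cD n=F$ is a second order ordinary differential equation. Hence each $F\in X$ corresponds to exactly one admissible $n$.

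\begin{theorem}\label{main}
Let $d\geq3$ and $s>d-\frac12$, and let $f$ satisfy \textup{(F1)} or \textup{(F2)}. There are $\epsilon,C>0$ with the following property. Suppose that $Q_0$ is self-adjoint, that $n$ is admissible for $Q_0$, and that
$$\|Q_0\|_*+\|\cD n\|_X<\epsilon .$$
$(i)$ (existence) There is $V\in X$ such that $\gamma_V(t)$ has density $\rho_f+n(t)$ for all $t\geq0$, and
\begin{equation}\label{Vbound}
\|V\|_X\leq C\big(\|Q_0\|_*+\|\cD n\|_X\big).
\end{equation}
$(ii)$ (uniqueness) Let $T>0$, and let $V'\in L^2([0,T];H^s)$ be a real potential of any size. If $\gamma_{V'}$ has density $\rho_f+n$ on $[0,T]$, then $V'=V$ on $[0,T]$.\\
$(iii)$ (stability) For fixed $Q_0$, the map $\cD n\mapsto V$ is real analytic in $X$, and
$$\|V_1-V_2\|_X\leq C\|\cD(n_1-n_2)\|_X .$$
$(iv)$ (scattering) $e^{-it\Delta}Q(t)e^{it\Delta}$ converges in $\fS^{2d}$ as $t\to+\infty$.\\
$(v)$ (optimality) Assume \textup{(F1)}, or \textup{(F2)} with $d\geq4$. Then, conversely, every $V\in X$ with $\|V\|_X<\epsilon$ produces an admissible density $\rho_Q$, with $\|\cD\rho_Q\|_X\leq C(\|Q_0\|_*+\|V\|_X)$, and the map $V\mapsto\cD\rho_Q$ is Lipschitz.
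\end{theorem}

\begin{remark}
$(i)$ The usual situation in TDDFT is $Q_0=0$, a gas which starts in its ground state or thermal state. Then every real $n\in C_c^\infty((0,\infty)\times\R^d)$ with $\int n\,dx\equiv0$ is admissible. If $\cD n$ is not small, the theorem applied to $\mathbf 1_{[0,T]}\cD n$ still gives the potential for a short time. We have not tried to lower $s$.\\
$(ii)$ The theorem concerns the Kohn--Sham system. It extends at once to mean-field interactions, since the external potential is then $V-w*n$ whenever this convolution is defined. No stability condition on $w$ is needed. We do not treat many-body interactions or large initial perturbations, which are allowed for short times in \cite{LLO1,LLO2}.\\
$(iii)$ We follow the scheme of \cite{LS2,CHP}: we write a closed equation for one scalar function, invert its linear part, and estimate the rest. The representation of $\gamma_V$ by a vector-valued wave is the random field formulation used in \cite{CdS1,CdS2}. The mixed norms of Section \ref{sec-str} come from \cite{KPV,IK}. For the Vlasov equation, the idea of compensating a loss of derivative by averaging and linear stability appears in \cite{HKR}. The new ingredients are a retarded version of \eqref{CHP} (Theorem \ref{thm-str}), a uniform lower bound on the response function itself (Proposition \ref{prop-L}), and their use to solve \eqref{force} without loss.
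\end{remark}

\section{Outline of the proof of Theorem \ref{main}}

We first observe, in Section \ref{sec-scat}, that scattering follows once $V\in X$ is known. In Section \ref{sec-setup} we turn the condition $\rho_Q=n$ into a fixed point equation in $X$.

\subsection{A global bound on the potential gives scattering}\label{sec-scat}

The following argument is the one used in \cite{LS2,CHP}.

\begin{lemma}[Scattering]\label{lem-scat}
If $V\in X$ and $Q_0\in\fS^1$, then $e^{-it\Delta}Q(t)e^{it\Delta}$ converges in $\fS^{2d}$ as $t\to+\infty$.
\end{lemma}

\begin{proof}
Let $\mathcal W(t)=e^{-it\Delta}U_V(t)$. By \cite[Theorems 2 and 3]{FLLS}, for $t_1<t_2$ and $m\geq1$, the $m$-th term of the Dyson series of $\mathcal W(t_2)\mathcal W(t_1)^*$ has $\fS^{2d}$ norm at most $(m!)^{-1/4}(C\|V\|_{L^2([t_1,t_2];L^d)})^m$. Since $X\subset L^2_tL^d_x$, the family $\mathcal W(t)-1$ is Cauchy in $\fS^{2d}$ as $t\to+\infty$. The lemma follows from the identity $e^{-it\Delta}Q(t)e^{it\Delta}=\mathcal W(t)(\gamma_f+Q_0)\mathcal W(t)^*-\gamma_f$.
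\end{proof}

\subsection{The fixed point equation}\label{sec-setup}

Diagonalizing $\la\nabla\ra^{s+\frac12}Q_0\la\nabla\ra^{s+\frac12}$, we can write
$$Q_0=\sum_j\varsigma_j|u_j\ra\la u_j|,\qquad \varsigma_j=\pm1,\qquad \delta^2:=\sum_j\|u_j\|_{H^{s+1/2}}^2=\|Q_0\|_* .$$
Let $\fK=L^2(\R^d_p)\oplus\ell^2$, with scalar product antilinear in the first argument. For $u,v\in\fK$, put $(u,v)=\la u,\Sigma v\ra$, where $\Sigma=1\oplus\mathrm{diag}(\varsigma_j)$. We define two $\fK$-valued functions,
$$e(t,x)=(2\pi)^{-\frac d2}f(|p|^2)^{\frac12}e^{ip\cdot x-it|p|^2}\oplus0,\qquad z_0(x)=0\oplus(u_j(x))_j .$$
We also introduce the retarded propagator
$$\cG F(t)=-i\int_{-\infty}^te^{i(t-t')\Delta}F(t')\,dt',$$
and we extend potentials and solutions by zero to $t<0$. The function $\psi=e+z$ solves $i\partial_t\psi=(-\Delta+V)\psi$ with $z(0)=z_0$ if and only if
\begin{equation}\label{z}
z=e^{it\Delta}z_0+\cG(Ve)+\cG(Vz),\qquad t\geq0 .
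\end{equation}
Since $H^s$ is an algebra, Picard iteration gives a unique solution $z\in C([0,\infty);H^s(\R^d;\fK))$ for every $V\in L^2_{\rm loc}([0,\infty);H^s)$. Regarded as the kernel of an operator from $\fK$ to $L^2(\R^d)$, $\psi(t)$ is equal to $U_V(t)\psi(0)$. Therefore
$$\gamma_V(t,x,y)=(\psi(t,y),\psi(t,x)).$$
This kernel is continuous, and \eqref{force} holds in the sense of distributions, by the usual computation, with
$$\rho=(\psi,\psi),\qquad \bj=2\im(\psi,\nabla\psi),\qquad\Pi_{lm}=\re(\partial_l\psi,\partial_m\psi).$$
In particular, $\rho_Q$ belongs to $C^1([0,\infty);L^2)$ and satisfies \eqref{compat}.

Next we separate the terms which are linear in $V$. Let $A,B\in\{1,\partial_1,\dots,\partial_d\}$. As $e$ and $e^{it\Delta}z_0$ take values in orthogonal subspaces of $\fK$, we have
$$(A\psi,B\psi)=(Ae,Be)+\big\{(Ae,B\cG(Ve))+(A\cG(Ve),Be)\big\}+\cQ_{A,B}(V),$$
where the first term is constant and
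\begin{equation}\label{QAB}
\cQ_{A,B}(V)=(Ae,B\cG(Vz))+(A\cG(Vz),Be)+(Az,Bz).
\end{equation}
We mark the contributions of the braces and of $\cQ_{A,B}$ by the superscripts $\lin$ and $\nl$. For instance, $\rho_Q=\rho^{\lin}+\rho^{\nl}$. If we replace $(V,z_0)$ by $(\vartheta V,0)$ in \eqref{force} and differentiate at $\vartheta=0$, we see that the linear terms satisfy \eqref{force} with $\rho_f\nabla V$ in place of $\rho\nabla V$. By subtraction, we obtain $\partial_t\rho^{\nl}=-\dv\bj^{\nl}$ and
$$\cD\rho_Q=\cL V+\cN(V),$$
where $\cL V=\cD\rho^{\lin}$ and
\begin{equation}\label{N}
\cN(V)=4|\nabla|^{-2}\partial_l\partial_m\Pi^{\nl}_{lm}-2|\nabla|^{-1}\dv\bj^{\nl}+\rho^{\nl}+2|\nabla|^{-2}\dv(\rho_Q\nabla V).
\end{equation}
An admissible $n$ has the same Cauchy data as $\rho_Q$. Consequently, for every $T>0$,
\begin{equation}\label{equiv}
\rho_Q=n\ \text{ on }[0,T]\quad\Longleftrightarrow\quad\cL V+\cN(V)=\cD n\ \text{ on }[0,T].
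\end{equation}
In Section \ref{sec-lin} we show that $\cL$ has a bounded inverse on $X$. In Sections \ref{sec-z} and \ref{sec-N} we show that $\cN$ maps a small ball of $X$ into $X$, with a small Lipschitz constant. The potential is then the fixed point of
\begin{equation}\label{Gamma}
\Gamma(V)=\cL^{-1}\big\{\cD n-\cN(V)\big\}.
\end{equation}

\section{Retarded Strichartz estimates for density functions}\label{sec-str}

\subsection{Notation}

Space-time norms are taken over $\R\times\R^d$, and functions may be scalar or $\fK$-valued. We write $\tilde h(\tau,\xi)=\iint e^{-it\tau-ix\cdot\xi}h\,dtdx$. In $L^q_{x_l}L^{q_1}$, the inner norm is taken in $t$ and in the space variables other than $x_l$. Let $r=\frac{2d}{d-1}$, and define
\begin{align*}
\|u\|_Y&=\|u\|_{L^4_tL^r_x+L^4_{t,x}},&
\|F\|_{Y'}&=\|F\|_{L^{4/3}_tL^{r'}_x}+\|F\|_{L^{4/3}_{t,x}},\\
\|a\|_W&=\|a\|_{L^4_{t,x}}+\sum_{l=1}^d\|a\|_{L^2_{x_l}L^\infty},&
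\|u\|_E&=\sup_{\|a\|_W\leq1}\big\||a|\,|u|\big\|_{L^2_{t,x}} .
\end{align*}
Thus $\|u\|_E$ controls, in $L^2_{t,x}$, every density $(a,u)$ with $a\in W$. By H\"older's inequality,
\begin{equation}\label{E}
\|u\|_E\leq\|u\|_{L^4_{t,x}},\qquad\|u\|_E\leq\|u\|_{L^\infty_{x_l}L^2}\quad(1\leq l\leq d).
\end{equation}
All these norms are translation invariant, so convolution with an $L^1$ kernel is bounded for each of them.

The letters $\lambda,\nu$ run over $\{1,2,4,\dots\}$. Let $P_\lambda$ be the usual radial Littlewood--Paley projections, with symbols supported in $\{\lambda/2\leq|\xi|\leq2\lambda\}$, or in $\{|\xi|\leq2\}$ if $\lambda=1$. We write $u_\lambda=P_\lambda u$. Put $c_0=\frac1{4\sqrt d}$ and fix a dyadic number $L\geq8/c_0$. The function $u_{\ll\lambda}=\sum_{\nu\leq\lambda/L}u_\nu$ has frequencies at most $c_0\lambda/4$. With $h_{\sim\lambda}=\sum_{\lambda/4\leq\nu\leq4\lambda}h_\nu$, we have
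\begin{equation}\label{para}
P_\lambda(hu)=P_\lambda(h_{\sim\lambda}u_{\ll\lambda})+\sum_{\nu>\lambda/L}P_\lambda(hu_\nu).
\end{equation}
We set
$$\|u\|_{S_\lambda}=\|u\|_Y+\lambda^{1/2}\|u\|_E,\qquad
\|u\|_{S^\sigma}^2=\sum_\lambda\lambda^{2\sigma}\|u_\lambda\|_{S_\lambda}^2,\qquad
\|u\|_{W^1}=\sum_\lambda\lambda\|u_\lambda\|_W .$$
The equation \eqref{z} will be solved in the Banach space $Z=S^{s+\frac12}\cap W^1$. Finally, for a bounded and rapidly decreasing function $b(p)$, let
$$e^b(t,x)=b(p)e^{ip\cdot x-it|p|^2}\oplus0 .$$
The wave $e$, its derivatives and its Littlewood--Paley pieces are of this form. No smoothness of $b$ will be used.

We recall two standard facts. The first is the Strichartz estimates \cite{KT}
\begin{equation}\label{Str}
\|e^{it\Delta}\phi\|_{L^4_tL^r_x}\lesssim\|\phi\|_{L^2},\qquad\|\cG F\|_{L^4_tL^r_x}\lesssim\|F\|_{L^{4/3}_tL^{r'}_x},
\end{equation}
which hold for Hilbert space valued functions. The second is the Christ--Kiselev lemma \cite{CK}: if $F\mapsto\int K(t,t')F(t')dt'$ is bounded from $L^{q_1}_t$ to $L^{q_2}_t$, with values in Banach spaces, and $q_1<q_2$, then the operator obtained by restricting the integral to $t'<t$ is bounded with comparable norm.

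\subsection{The estimates}

The main result of this section is the following. Its second part contains the gain of derivatives. Its first part is far from sharp at high frequencies, but it provides the decay in time.

\begin{theorem}[Retarded Strichartz estimates]\label{thm-str}
Let $d\geq3$ and $\beta=d-\frac32$, and let $h$ be a scalar function.\\
$(i)$ We have
\begin{align}
\|P_\lambda e^{it\Delta}\phi\|_W&\lesssim\lambda^\beta\|\phi\|_{L^2},\label{W1}\\
\|P_\lambda\cG F\|_W&\lesssim\lambda^\beta\|F\|_{L^{4/3}_{t,x}},\label{W2}\\
\|P_\lambda\cG(he^b)\|_W&\lesssim\lambda^\beta\|b\|_{L^\infty}\|h\|_{L^2_{t,x}}.\label{W3}
\end{align}
$(ii)$ If $b$ is supported in $\{|p|\leq c_0\lambda/4\}$, then
\begin{align}
\|P_\lambda e^{it\Delta}\phi\|_{S_\lambda}&\lesssim\|\phi\|_{L^2},\label{S1}\\
\|P_\lambda\cG F\|_{S_\lambda}&\lesssim\|F\|_{Y'},\label{S2}\\
\|P_\lambda\cG(ha)\|_{S_\lambda}&\lesssim\lambda^{-1/2}\|a\|_W\|h\|_{L^2_{t,x}},\label{S3}\\
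\|P_\lambda\cG(he^b)\|_{S_\lambda}&\lesssim\lambda^{-1/2}\|\la p\ra^db\|_{L^\infty}\|h\|_{L^2_{t,x}}.\label{S4}
\end{align}
The same estimates hold with $\cG$ replaced by its adjoint $\cG^*$.
\end{theorem}

\begin{corollary}\label{cor}
Let $b$ be bounded and rapidly decreasing, and let $\sigma\in\R$. Then
$$\|\cG(he^b)\|_{S^{\sigma+1/2}}+\|\cG^*(he^b)\|_{S^{\sigma+1/2}}\lesssim\|h\|_{L^2_tH^\sigma_x},\qquad\|\cG(he^b)\|_{W^1}\lesssim\|h\|_{L^2_tH^s_x},$$
with constants depending on $b$ and $\sigma$.
\end{corollary}

\begin{proof}[Proof of Corollary \ref{cor} from Theorem \ref{thm-str}]
We apply \eqref{para} with $u=e^b$. By \eqref{S4} and \eqref{W3}, the first term contributes $O(\lambda^{-1/2}\|h_{\sim\lambda}\|_{L^2_{t,x}})$ to the $S_\lambda$ norm and $O(\lambda^\beta\|h_{\sim\lambda}\|_{L^2_{t,x}})$ to the $W$ norm. These bounds can be summed as required, because $s>1+\beta$.

In the term of index $\nu>\lambda/L$, only the frequencies of $h$ below $4L\nu$ matter, and the amplitude of $(e^b)_\nu$ is $O(\nu^{-M})$ for every $M$. By \eqref{W3}, the sum of these terms contributes $O(\lambda^{-M}\|h\|_{L^2_tH^\sigma_x})$ to the $W$ norm, for every $M$. The same is true of the $S_\lambda$ norm, since $\|u\|_{S_\lambda}\lesssim\lambda^{1/2}\|u\|_W$ by \eqref{E}.
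\end{proof}

We use \eqref{CHP} through its dual form, which is the special case of \cite[Theorem 3.1]{CHP} stated next. The proof is short, so we include it.

\begin{lemma}[Gain of half a derivative \cite{CHP}]\label{lem-CHP}
For every $K>0$,
$$\iint_{|\xi-p|\geq K}|b(p)|^2\,\big|\tilde h(|p|^2-|\xi|^2,\xi-p)\big|^2\,d\xi dp\lesssim K^{-1}\|\la p\ra^db\|_{L^\infty}^2\|h\|_{L^2_{t,x}}^2 .$$
\end{lemma}

\begin{proof}
Let $k=\xi-p$, so that the first argument of $\tilde h$ is $\tau=-|k|^2-2k\cdot p$. For fixed $k$, it depends only on the component of $p$ parallel to $k$. The integral of $|b|^2$ over any hyperplane is $O(\|\la p\ra^db\|^2_{L^\infty})$. Taking $\tau$ as the remaining variable of integration gives the factor $(2|k|)^{-1}\leq(2K)^{-1}$, and Plancherel's theorem concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-str}$(i)$]
The substitution $u(t,x)\mapsto\overline{u(-t,x)}$, $p\mapsto-p$, reduces all the statements about $\cG^*$ to those about $\cG$. By symmetry, we consider only the direction $l=1$ and write $x=(x_1,x')$.

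Let $K_t$ be the convolution kernel of $P_\lambda e^{it\Delta}$, and let $\theta=1+\lambda^2|t|$. The dispersive estimate, together with integration by parts in the region $\lambda|x|\gg\theta$, gives
$$|K_t(x)|\lesssim\lambda^d\theta^{-d/2}\big(1+\lambda|x|/\theta\big)^{-2d}.$$
Since $d\geq3$, it follows that
\begin{gather}
\|K_t\|_{L^4_x}\lesssim\lambda^{\frac{3d}4}\theta^{-\frac d4}\leq\lambda^{\frac{3d}4-\frac32}|t|^{-\frac34},\label{K1}\\
|K_t(x)|\lesssim\lambda^d\la\lambda x_1\ra^{-\frac32},\qquad\theta^{\frac32}|K_t(x)|^2\lesssim\lambda^{2d}\la\lambda x_1\ra^{-\frac32},\label{K2}\\
\iint|K_t(x_1,x')|^4\,dtdx'\lesssim\lambda^{3d+1}\int_\R(\theta+\lambda|x_1|)^{-4}dt\lesssim\lambda^{3d-4}|x_1|^{-3}.\label{K3}
\end{gather}

The $L^4_{t,x}$ parts of \eqref{W1} and \eqref{W2} follow from \eqref{Str} and Bernstein's inequality, with factors $\lambda^{\frac{d-2}4}$ and $\lambda^{\frac{d-2}2}$. The kernel of $P_\lambda^2e^{it\Delta}$ also obeys the first bound in \eqref{K2}, so its $L^1_{x_1}L^\infty$ norm is $O(\lambda^{d-1})$. The $TT^*$ argument then gives the $L^2_{x_1}L^\infty$ part of \eqref{W1}, with factor $\lambda^{\frac{d-1}2}$. Next, H\"older's inequality and \eqref{K3} give
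$$|P_\lambda\cG F(t,x)|\lesssim\lambda^{\frac{3d}4-1}\int_\R|x_1-y_1|^{-\frac34}\|F(\cdot,y_1,\cdot)\|_{L^{4/3}}\,dy_1 .$$
The rest of \eqref{W2} follows from the Hardy--Littlewood--Sobolev inequality from $L^{4/3}(\R)$ to $L^2(\R)$. All the powers of $\lambda$ above are at most $\beta$.

For \eqref{W3}, we use Plancherel's theorem in the variable $p$. It gives the pointwise bound
$$|P_\lambda\cG(he^b)(t,x)|\lesssim\|b\|_{L^\infty}\int_0^\infty\Big(\int|K_{t'}(x-y)|^2|h(t-t',y)|^2dy\Big)^{1/2}dt' .$$
By Young's inequality, the $L^4_x$ norm of the integrand is at most $\|K_{t'}\|_{L^4}\|h(t-t')\|_{L^2}$. Hence the $L^4_{t,x}$ bound follows from \eqref{K1} and the Hardy--Littlewood--Sobolev inequality from $L^2(\R)$ to $L^4(\R)$. On the other hand, $\int\theta^{-3/2}dt\lesssim\lambda^{-2}$, so the Cauchy--Schwarz inequality in $t'$ and \eqref{K2} yield
$$|P_\lambda\cG(he^b)(t,x)|^2\lesssim\lambda^{2d-2}\|b\|_{L^\infty}^2\int_\R\la\lambda(x_1-y_1)\ra^{-\frac32}\|h(\cdot,y_1,\cdot)\|_{L^2}^2\,dy_1 .$$
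The right side is independent of $(t,x')$, and its integral in $x_1$ is $O(\lambda^{2\beta}\|b\|^2_{L^\infty}\|h\|^2_{L^2_{t,x}})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-str}$(ii)$]
For $\lambda=1$, the four estimates follow from part $(i)$ and \eqref{E}. Let $\lambda\geq2$, and normalize $\|a\|_W=\|\la p\ra^db\|_{L^\infty}=1$. We write $P_\lambda=\sum_{l=1}^dP_{\lambda,l}$, where the operators $P_{\lambda,l}$ have uniformly integrable kernels and symbols supported in $\{|\xi|\leq2\lambda,\ |\xi_l|\geq c_0\lambda\}$.

\emph{Step 1: the estimates \eqref{S1} and \eqref{S2}.} Plancherel's theorem in $(t,x')$ and the change of variable $\xi_1\mapsto-|\xi|^2$ give the local smoothing estimate
$$\|P_{\lambda,1}e^{it\Delta}\phi\|_{L^\infty_{x_1}L^2}\lesssim\lambda^{-1/2}\|\phi\|_{L^2}.$$
The same holds in each direction, and \eqref{S1} follows from \eqref{E} and \eqref{Str}. The $Y$ part of \eqref{S2} is contained in \eqref{Str}. By \eqref{S1} and the dual of the first inequality in \eqref{Str}, the operator $F\mapsto|a|P_\lambda\int_\R e^{i(t-t')\Delta}F(t')dt'$ maps $L^{4/3}_tL^{r'}_x$ to $L^2_{t,x}$ with norm $O(\lambda^{-1/2})$. Since $\frac43<2$, the Christ--Kiselev lemma gives the $E$ part of \eqref{S2}.

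\emph{Step 2: the $Y$ parts of \eqref{S3} and \eqref{S4}.} For both $F=ha$ and $F=he^b$, we have
$$\Big\|\int_\R e^{-it\Delta}P_\lambda F(t)\,dt\Big\|_{L^2}\lesssim\lambda^{-1/2}\|h\|_{L^2_{t,x}} .$$
In the first case this is dual to the $E$ part of \eqref{S1}. In the second case it is Lemma \ref{lem-CHP} with $K=\lambda/4$, because
\begin{equation}\label{FT}
\widetilde{he^b}(-|\xi|^2,\xi)=b(p)\,\tilde h(|p|^2-|\xi|^2,\xi-p).
\end{equation}
We conclude by \eqref{Str} and the Christ--Kiselev lemma, which applies since $2<4$.

\emph{Step 3: the $E$ parts of \eqref{S3} and \eqref{S4}.} Here both time exponents equal $2$, and the Christ--Kiselev lemma is not available. We use $x_1$ as the evolution variable instead. By \eqref{E} and symmetry, and since $\|ha\|_{L^1_{x_1}L^2}\leq\|h\|_{L^2_{t,x}}$, it suffices to prove that
\begin{equation}\label{lateral}
\|P_{\lambda,1}\cG F\|_{L^\infty_{x_1}L^2}\lesssim\lambda^{-1}\|F\|_{L^1_{x_1}L^2},\qquad
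\|P_{\lambda,1}\cG(he^b)\|_{L^\infty_{x_1}L^2}\lesssim\lambda^{-1}\|h\|_{L^2_{t,x}} .
\end{equation}
The first of these is the inhomogeneous smoothing estimate of \cite{KPV}; we prove both at once. By part $(i)$ and density, we may assume that $F$ and $h$ are smooth and compactly supported.

The operator $\cG$ is the limit, as $\varepsilon\downarrow0$, of the Fourier multipliers $(-\tau-|\xi|^2+i\varepsilon)^{-1}$. Let
$$\cR=\big\{(\tau,\xi'):\ |\xi'|\leq2\lambda,\ \ (c_0\lambda/2)^2\leq-\tau-|\xi'|^2\leq(4\lambda)^2\big\},$$
and split $P_{\lambda,1}\cG F=P_{\lambda,1}u^{\cR}+v$ according to whether $(\tau,\xi')\in\cR$ or not. On the Fourier support of $v$ we have $|\tau+|\xi|^2|\gtrsim\lambda^2$. Hence, by Bernstein's inequality in $x_1$,
$$\|v\|_{L^\infty_{x_1}L^2}\lesssim\lambda^{-3/2}\min\big\{\|F\|_{L^2_{t,x}},\ \lambda^{1/2}\|F\|_{L^1_{x_1}L^2}\big\}.$$
This is enough in both cases, because $\|he^b\|_{L^2_{t,x}}\lesssim\|h\|_{L^2_{t,x}}$.

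On $\cR$, put $\kappa=(-\tau-|\xi'|^2)^{1/2}\sim\lambda$. The operator $(\partial_1^2+\kappa^2+i0)^{-1}$ has the kernel $(2i\kappa)^{-1}e^{i\kappa|x_1-y_1|}$. For fixed $x_1$, let $F^\pm$ be the restriction of $F$ to the half-space $\{\pm(x_1-y_1)>0\}$. Then the Fourier transform of $u^{\cR}$ in $(t,x')$ is
$$\frac{\mathbf 1_{\cR}}{2i\kappa}\sum_\pm e^{\pm i\kappa x_1}\widetilde{F^\pm}(\tau,\pm\kappa,\xi').$$
By Minkowski's inequality, its $L^2$ norm is $O(\lambda^{-1}\|F\|_{L^1_{x_1}L^2})$. If $F=he^b$, then $F^\pm=h^\pm e^b$. We take $\xi=(\pm\kappa,\xi')$ as the new variable, so that $\tau=-|\xi|^2$ and $|d\tau|=2\kappa\,d\kappa$. On the support of the integrand, $|\xi-p|\geq c_0\lambda/4$. Thus \eqref{FT} and Lemma \ref{lem-CHP} give
$$\|u^{\cR}(\cdot,x_1,\cdot)\|_{L^2}^2\lesssim\lambda^{-2}\cdot\lambda\cdot\lambda^{-1}\sum_\pm\|h^\pm\|_{L^2_{t,x}}^2=\lambda^{-2}\|h\|_{L^2_{t,x}}^2 .$$
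Since $P_{\lambda,1}$ is bounded on $L^\infty_{x_1}L^2$, this proves \eqref{lateral}.
\end{proof}

\section{Linear response: inversion of $\cL$}\label{sec-lin}

In the direct problem, one has to keep $1-\hat w\chi$ away from zero, where $\chi$ is the Lindhard response function. Here we need a lower bound on $\chi$ itself, which is uniform at all scales. The operator $\cD$ was chosen to match this bound. We use the representation of $\chi$ by a Cauchy integral, as in \cite{NY}, and a sign argument similar to that of \cite{LS2}.

\begin{proposition}[Inversion of $\cL$]\label{prop-L}
Let $d\geq3$, and assume \textup{(F1)} or \textup{(F2)}.\\
$(i)$ There is a bounded operator $\cL^{-1}$ on $X$ such that $\cL\cL^{-1}F=F$ for all $F\in X$.\\
$(ii)$ If $V\in X$ and $\cL V=0$ on $[0,T]$, then $V=0$ on $[0,T]$.\\
$(iii)$ $\|\rho^{\lin}\|_{L^\infty_tH^s_x}\lesssim\|V\|_X$.\\
$(iv)$ $\cL$ is bounded on $X$, except possibly when $d=3$ and \textup{(F2)} holds.
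\end{proposition}

\begin{proof}
Let $\varphi(u)=(2\pi)^{-d}\int_{\R^{d-1}}f(u^2+|p'|^2)dp'$. This function is even, and $\int\varphi=\rho_f$. Using polar coordinates in two of the variables, we find
$$\varphi'(u)=-(2\pi)^{1-d}\,u\int_{\R^{d-3}}f(u^2+|q|^2)\,dq,$$
with no integral if $d=3$. Put $\Upsilon=\infty$ under (F1) and $\Upsilon=\sqrt\mu$ under (F2). Then $\varphi$ is Lipschitz, $\varphi'<0$ on $(0,\Upsilon)$, and $\varphi=0$ on $[\Upsilon,\infty)$. Moreover, $\varphi'$ is H\"older continuous unless $d=3$ and (F2) holds. We refer to this as the exceptional case.

Computing $\rho^{\lin}=2\re(e,\cG(Ve))$ in Fourier variables, we get
\begin{equation}\label{chi}
\widehat{\rho^{\lin}}(t,k)=\int_0^t\chi(t-t',k)\hat V(t',k)\,dt',\qquad\chi(t,k)=-2\sin(t|k|^2)\hat\varphi(2t|k|).
\end{equation}
Since $\|\chi(\cdot,k)\|_{L^2_t}^2\lesssim\min\{|k|^{-1},|k|\}\|\varphi\|_{H^1}^2$, we obtain $(iii)$. Next, $\chi(0,k)=0$ and $\partial_t\chi(0,k)=-2\rho_f|k|^2$. Hence, for each $k\neq0$, $\widehat{\cL V}(\cdot,k)$ is the sum of $-2\rho_f\hat V(\cdot,k)$ and of the Volterra convolution of $\hat V(\cdot,k)$ with a bounded function. Gronwall's lemma gives $(ii)$.

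Now apply the Laplace transform $\int_0^\infty e^{i\omega t}(\cdot)\,dt$, with $\im\omega>0$. We use the variables
$$\zeta=\frac\omega{2|k|},\qquad\eta=\frac{|k|}2,\qquad\zeta_\pm=\zeta\pm\eta,$$
and the functions
$$\Phi(\zeta)=\int_\R\frac{\varphi(u)}{\zeta-u}\,du,\qquad G(\zeta,\eta)=\frac{\Phi(\zeta_+)-\Phi(\zeta_-)}{2\eta}.$$
The transform of $\chi$ is $-\frac12G$, and the symbol of $\cD$ is $(1-2i\zeta_+)(1-2i\zeta_-)$. Therefore $\cL$ is the multiplier
$$m_f(\zeta,\eta)=-\tfrac12(1-2i\zeta_+)(1-2i\zeta_-)\,G(\zeta,\eta).$$
It is analytic in $\omega$, and $m_f(-\bar\zeta,\eta)=\overline{m_f(\zeta,\eta)}$. By the Paley--Wiener theorem, $(i)$ and $(iv)$ follow once we prove that, on $\{\im\zeta>0,\ \eta>0\}$,
\begin{equation}\label{mbound}
\inf|m_f|>0,\qquad\text{and}\qquad\sup|m_f|<\infty\ \text{ outside the exceptional case}.
\end{equation}

We first list the properties of $\Phi$. By the Plemelj--Privalov theorem, $\Phi$ extends continuously to $\{\im\zeta\geq0\}$. So does $\Phi'$, which is the Cauchy integral of $\varphi'$, apart from the points $\pm\Upsilon$ in the exceptional case. In that case
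$$\Phi'(\zeta)=-(2\pi)^{-2}\Big(\zeta\log\frac{\zeta+\Upsilon}{\zeta-\Upsilon}-2\Upsilon\Big),$$
so $\re\Phi'\to-\infty$ as $\zeta\to\pm\Upsilon$. Finally, $\varphi$ is even, and it is either a Schwartz function or compactly supported. Expanding $(\zeta-u)^{-1}$ in powers of $u/\zeta$, we obtain, uniformly in the half-plane as $|\zeta|\to\infty$,
\begin{equation}\label{asym}
\Phi(\zeta)=\rho_f\zeta^{-1}+O(|\zeta|^{-3}),\qquad\Phi'(\zeta)=-\rho_f\zeta^{-2}+O(|\zeta|^{-4}).
\end{equation}

To prove \eqref{mbound}, we show that every sequence of points $(\zeta,\eta)$ has a subsequence along which $|m_f|$ has a nonzero limit, and that this limit is finite outside the exceptional case. By symmetry we may assume that $\re\zeta\geq0$, so that $|\zeta_+|\geq|\zeta_-|$. After extraction, there are three cases.

\noindent\textbf{Case 1 ($|\zeta_-|\to\infty$).} If $4\eta\leq|\zeta_-|$, we average the expansion of $\Phi'$ over the segment $[\zeta_-,\zeta_+]$. Otherwise $|\zeta_+|\leq6\eta$, and we use the expansion of $\Phi$ at the two endpoints. In both situations,
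$$G=-\frac{\rho_f}{\zeta_+\zeta_-}+O\big(|\zeta_+|^{-1}|\zeta_-|^{-3}\big).$$
Hence $m_f\to-2\rho_f$.

\noindent\textbf{Case 2 ($\zeta_-\to\zeta_*$ and $\eta\to\infty$).} Here $\zeta_+/(2\eta)\to1$, so $|m_f|\to|1-2i\zeta_*|\,|\Phi(\zeta_*)|$. If $\im\zeta_*>0$ or $\zeta_*\in(-\Upsilon,\Upsilon)$, then $\im\Phi(\zeta_*)<0$. For the remaining real values of $\zeta_*$, the integrand defining $\Phi(\zeta_*)$ has a fixed sign. Thus the limit is not zero.

\noindent\textbf{Case 3 ($\zeta\to\zeta_*$ and $\eta\to\eta_*\in[0,\infty)$).} Note that $G$ is the mean of $\Phi'$ over $[\zeta_-,\zeta_+]$. If $(\zeta_*,\eta_*)=(\Upsilon,0)$ in the exceptional case, then $\re G\to-\infty$. In all other situations, $G$ tends to the finite limit
$$G_*=\lim_{\varepsilon\downarrow0}\int_0^\infty\frac{2u\,g(u)}{u^2-(\zeta_*+i\varepsilon)^2}\,du,\qquad g(u)=\frac{\varphi(u-\eta_*)-\varphi(u+\eta_*)}{2\eta_*},$$
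where $g=-\varphi'$ if $\eta_*=0$. On $(0,\infty)$, the function $g$ is positive in the interval $I=(\max\{\eta_*-\Upsilon,0\},\eta_*+\Upsilon)$ and vanishes outside it. If $\zeta_*^2\notin\R$, then $\im G_*\neq0$. If $\zeta_*\in I$, then $\im G_*=\pi g(\zeta_*)\neq0$. Otherwise, $u^2-\zeta_*^2$ is real and has a fixed sign on $I$. Since $g$ is H\"older continuous near $\zeta_*$ when $\zeta_*$ is real, we can then put $\varepsilon=0$ under the integral, and again $G_*\neq0$. As $|1-2i\zeta_\pm|\geq1$, this completes the proof of \eqref{mbound}.
\end{proof}

\section{Bounds on the wave $z$}\label{sec-z}

In this section we show that the solution of \eqref{z} is half a derivative smoother than $V$, globally in time.

\begin{proposition}[Multiplication by a potential]\label{prop-mult}
For $V\in X$, $z\in Z$ and $w\in L^4_{t,x}\cap S^{-s-\frac12}$, we have
\begin{align}
\|\cG(Vz)\|_Z&\lesssim\|V\|_X\|z\|_Z,\label{mult1}\\
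\Big|\iint(w,Vz)\,dtdx\Big|&\lesssim\|w\|_{S^{-s-1/2}}\|V\|_X\|z\|_Z.\label{mult2}
\end{align}
\end{proposition}

\begin{proof}
By \eqref{para}, we can write
$$P_\lambda(Vz)=P_\lambda\big(V_{\sim\lambda}z_{\ll\lambda}+F^\lambda\big),\qquad F^\lambda=\sum_{\nu>\lambda/L}Vz_\nu .$$
Multiplication by a function in $L^2\cap L^d$ maps $L^r+L^4$ to $L^{r'}\cap L^{4/3}$. Hence $\|Vz_\nu\|_{Y'}\lesssim\|V\|_X\|z_\nu\|_Y$. We also have $\|z_{\ll\lambda}\|_W\leq\|z\|_{W^1}$. Therefore, by the discrete Young inequality, the numbers
$$c_\lambda=\lambda^{-1/2}\|V_{\sim\lambda}\|_{L^2_{t,x}}\|z_{\ll\lambda}\|_W+\|F^\lambda\|_{Y'}$$
satisfy
\begin{equation}\label{clambda}
\sum_\lambda\lambda^{2s+1}c_\lambda^2\lesssim\|V\|_X^2\|z\|_Z^2 .
\end{equation}
By \eqref{S2} and \eqref{S3}, $\|P_\lambda\cG(Vz)\|_{S_\lambda}\lesssim c_\lambda$. By \eqref{W2} and H\"older's inequality, $\|P_\lambda\cG(Vz)\|_W\lesssim\lambda^{\beta+\frac12}c_\lambda$. Since $s>1+\beta$, these two bounds and \eqref{clambda} prove \eqref{mult1}.

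For \eqref{mult2}, the definitions of $E$ and $Y$ give
$$\Big|\iint(w,P_\lambda(Vz))\Big|=\Big|\iint\big(w_\lambda,V_{\sim\lambda}z_{\ll\lambda}+F^\lambda\big)\Big|\lesssim\|w_\lambda\|_{S_\lambda}\,c_\lambda .$$
We sum over $\lambda$, using the Cauchy--Schwarz inequality and \eqref{clambda}.
\end{proof}

\begin{corollary}[Bounds on $z$]\label{cor-z}
There is $R_0\in(0,1]$ such that, for $\delta\leq1$, the solution $z=z[V]$ of \eqref{z} is a real analytic function of $V$, with values in $Z$, on the ball $\{\|V\|_X<R_0\}$. In this ball,
$$\|z[V]\|_Z\lesssim\delta+\|V\|_X,\qquad\|z[V]-z[V']\|_Z\lesssim\|V-V'\|_X .$$
\end{corollary}

\begin{proof}
By \eqref{W1}, \eqref{S1} and Corollary \ref{cor}, the first two terms on the right side of \eqref{z} have norms $O(\delta)$ and $O(\|V\|_X)$ in $Z$. By \eqref{mult1}, the operator $z\mapsto\cG(Vz)$ has norm at most $\frac12$ if $R_0$ is small. Thus the Picard iteration for \eqref{z} converges in $Z$ as a power series in $V$, which gives the analyticity and the first bound. The second bound follows from the identity
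$$z-z'=\cG((V-V')e)+\cG((V-V')z)+\cG(V'(z-z')),$$
where $z=z[V]$ and $z'=z[V']$.
\end{proof}

\section{Bounds on $\cN(V)$}\label{sec-N}

We now gain the second half derivative, in the passage from $z$ to the densities $\cQ_{A,B}$.

\begin{proposition}[Bounds on $\cN$]\label{prop-N}
Let $\delta\leq1$. The map $\cN$ is real analytic from the ball $\{\|V\|_X<R_0\}$ to $X$. In this ball,
\begin{align}
\|\cN(V)\|_X&\lesssim(\delta+\|V\|_X)^2,\label{N1}\\
\|\cN(V)-\cN(V')\|_X&\lesssim(\delta+\|V\|_X+\|V'\|_X)\|V-V'\|_X.\label{N2}
\end{align}
\end{proposition}

\begin{proof}
Let $A,B\in\{1,\partial_1,\dots,\partial_d\}$. We claim that, for all $z,z'\in Z$ and $V\in X$,
\begin{align}
\|(Az,Bz')\|_{L^2_tH^s_x}&\lesssim\|z\|_Z\|z'\|_Z,\label{B1}\\
\|(Ae,B\cG(Vz))\|_{L^2_tH^s_x}&\lesssim\|V\|_X\|z\|_Z.\label{B2}
\end{align}
For \eqref{B1}, we write
$$(Az,Bz')=\sum_\nu\big\{(Az_{\leq\nu},Bz'_\nu)+(Az_\nu,Bz'_{<\nu})\big\}.$$
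The term of index $\nu$ has frequencies at most $4\nu$. Moreover,
$$\|(Az_{\leq\nu},Bz'_\nu)\|_{L^2_{t,x}}\leq\|Az_{\leq\nu}\|_W\|Bz'_\nu\|_E\lesssim\|z\|_{W^1}\,\nu^{1/2}\|z'_\nu\|_{S_\nu},$$
and the other product is estimated in the same way. After multiplication by $\nu^s$, these bounds are square summable. Since $s>0$, this proves \eqref{B1}.

We prove \eqref{B2} by duality. For $h\in C_c^\infty(\R^{1+d})$,
$$\iint\bar h\,(Ae,B\cG(Vz))\,dtdx=\pm\iint(w,Vz)\,dtdx,\qquad w=B\cG^*(hAe).$$
Corollary \ref{cor} with $\sigma=-s$ gives
$$\|w\|_{S^{-s-1/2}}\lesssim\|\cG^*(hAe)\|_{S^{-s+1/2}}\lesssim\|h\|_{L^2_tH^{-s}_x},$$
and $w\in L^4_{t,x}$ by \eqref{W3}. Hence \eqref{B2} follows from \eqref{mult2}.

By \eqref{QAB}, \eqref{B1}, \eqref{B2} and Corollary \ref{cor-z}, each $\cQ_{A,B}$ is an analytic function of $V$ with values in $L^2_tH^s_x$, and it obeys the bounds \eqref{N1} and \eqref{N2}. The first three terms of \eqref{N} are obtained from the $\cQ_{A,B}$ by taking real or imaginary parts and applying bounded Fourier multipliers. So they have the required properties.

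It remains to treat $|\nabla|^{-2}\dv(\rho_Q\nabla V)$. If $\varrho\in X$, $\bj\in X^d$ and $\partial_t\varrho=-\dv\bj$, then integration in time gives
$$\sup_{t\geq0}\|\varrho(t)\|_{H^{s-1/2}}^2\lesssim\|\varrho\|_X\|\bj\|_X .$$
The pairs $(\rho^{\nl},\bj^{\nl})$ belong to the closed linear space of such $(\varrho,\bj)$. Combining this with Proposition \ref{prop-L}$(iii)$, we see that $V\mapsto\rho_Q$ is analytic and Lipschitz with values in $L^\infty_tH^{s-1}_x$, and that its norm is $O(\delta^2+\|V\|_X)$. Finally, $L^{\frac{2d}{d+2}}\subset\dot H^{-1}$, and $H^{s-1}$ is an algebra contained in $L^d$, because $s-1>\frac d2$. Therefore
$$\big\||\nabla|^{-2}\dv(\varrho\nabla V)\big\|_{H^s}\lesssim\|\varrho\nabla V\|_{L^{\frac{2d}{d+2}}}+\|\varrho\nabla V\|_{H^{s-1}}\lesssim\|\varrho\|_{H^{s-1}}\|V\|_{H^s}.$$
Taking the $L^2$ norm in time completes the proof.
\end{proof}

\section{Proof of the main theorem}

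We first construct the potential. By Propositions \ref{prop-L} and \ref{prop-N}, we can fix $R\in(0,R_0)$ such that, whenever $\delta\leq R$, the map $\Gamma$ in \eqref{Gamma} satisfies
\begin{equation}\label{contr}
\|\Gamma(V)-\Gamma(V')\|_X\leq\tfrac12\|V-V'\|_X\qquad\text{for }\|V\|_X,\|V'\|_X\leq R .
\end{equation}
Since $\delta^2=\|Q_0\|_*$, we also have
$$\|\Gamma(0)\|_X\lesssim\|\cD n\|_X+\|Q_0\|_* .$$
We choose $\epsilon\leq R^2$ so small that $\|\Gamma(0)\|_X\leq R/4$. Then $\Gamma$ is a contraction of the closed ball of radius $R$. Its fixed point satisfies $\|V\|_X\leq2\|\Gamma(0)\|_X\leq R/2$, which gives \eqref{Vbound}. Applying $\cL$ to the equation $V=\Gamma(V)$ and using \eqref{equiv}, we find that $\rho_{Q(t)}=n(t)$ for all $t\geq0$. This proves $(i)$, and $(iv)$ follows from Lemma \ref{lem-scat}.

Next, let $V'$ be as in $(ii)$. Let $T_*$ be the largest time in $[0,T]$ such that $V'=V$ almost everywhere on $[0,T_*]$, and suppose that $T_*<T$. Since $\|V\|_X\leq R/2$, there is $T_1\in(T_*,T]$ such that both
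$$V_1=\mathbf 1_{[0,T_1]}V\qquad\text{and}\qquad V_1'=\mathbf 1_{[0,T_1]}V'$$
lie in the ball of radius $R$. Both potentials produce the density $\rho_f+n$ on $[0,T_1]$. By \eqref{equiv}, $\cL(V_1-\Gamma(V_1))=0$ on this interval, so $V_1=\Gamma(V_1)$ there by Proposition \ref{prop-L}$(ii)$. The same holds for $V_1'$. Hence, by \eqref{contr},
$$\|V_1-V_1'\|_X\leq\|\Gamma(V_1)-\Gamma(V_1')\|_X\leq\tfrac12\|V_1-V_1'\|_X .$$
Thus $V'=V$ on $[0,T_1]$, which contradicts the definition of $T_*$. This proves $(ii)$.

For two densities $n_1,n_2$ with the same $Q_0$, subtracting the fixed point equations and using \eqref{contr} gives
$$\|V_1-V_2\|_X\leq2\|\cL^{-1}\cD(n_1-n_2)\|_X .$$
The map $(V,F)\mapsto V-\cL^{-1}\{F-\cN(V)\}$ is analytic, and by \eqref{contr} its derivative in $V$ is invertible at the fixed point. The analytic implicit function theorem completes the proof of $(iii)$.

Finally, under the assumption of $(v)$, the operator $\cL$ is bounded on $X$ by Proposition \ref{prop-L}$(iv)$. The identity $\cD\rho_Q=\cL V+\cN(V)$ and Proposition \ref{prop-N} then show that $\cD\rho_Q\in X$, with the stated bound and Lipschitz property. Since $\rho_Q\in C^1([0,\infty);L^2)$ satisfies \eqref{compat}, it is admissible. \qed

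\end{document}
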